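\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, fullpage, tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
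\newcommand{\X}{\mathcal{X}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\uV}{\mathcal{V}}
\newcommand{\uW}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PExt}{\mathrm{PExt}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Pinj}{\mathsf{Pinj}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\coker}{\mathsf{coker}}
\newcommand{\ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rlim}{\varinjlim}
\newcommand{\rr}{\rightrightarrows}

\title{Continuous functors on definable subcategories of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird and Williamson proved that the restricted Yoneda embedding of a compactly generated triangulated category is universal among functors into finitely accessible categories which preserve products, coproducts and purity. We prove a universal property on every definable subcategory. It applies to all functors which send filtered homology colimits to direct limits, with values in any category where direct limits commute with finite limits, for instance any Grothendieck category. Preservation of products is not assumed, but passes to the lift when it holds. We show that the conditions on the target cannot be omitted, and determine exactly when the theorem of Bird and Williamson holds for arbitrary targets. Finally, we extend the universal property to $\alpha$-definable subcategories of presentable stable $\infty$-categories.
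\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the structure of a compactly generated triangulated category $\T$ is recorded by its definable subcategories. They correspond to the closed subsets of the Ziegler spectrum, and they include the local objects of smashing localisations and the coaisles of compactly generated t-structures. To compare such subcategories one needs functors which respect purity. For modules, these functors are routinely defined on a definable subcategory alone~\cite{dac}. The triangulated theory has so far required them to be defined on all of $\T$.

That theory rests on a theorem of Bird and Williamson about the restricted Yoneda embedding $\y\colon\T\to\Flat(\Tc)$. Let $\A$ be a finitely accessible additive category with products. They call an additive functor $H\colon\T\to\A$ \emph{coherent} if it preserves products and coproducts and takes pure triangles to pure exact sequences. By \cite[Theorem A]{BW}, a coherent functor is of the form $\widehat H\circ\y$ for a unique $\widehat H\colon\Flat(\Tc)\to\A$ which is \emph{definable}, meaning that it preserves products and direct limits. This builds on Krause's description of coherent functors into $\ab$~\cite{krcoh}, and complements the universal properties for homological functors found by Krause~\cite[Corollary 2.4]{krsmash} and Beligiannis~\cite[Theorem 3.4]{bel}. It has since been applied to Brown--Adams representability~\cite{bird}.

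The theorem restricts the source, the target and the functor. In this paper we relax all three at once.

\subsection*{The universal continuous functor}

A definable subcategory $\D\subseteq\T$ corresponds to the definable subcategory $\tD\subseteq\Flat(\Tc)$ generated by $\y\D$. Call a functor on $\D$ \emph{continuous} if it sends filtered homology colimits to direct limits, and a functor on $\tD$ continuous if it preserves direct limits. As targets we allow \emph{admissible} categories. These are the categories in which finite limits and direct limits exist and commute, together with their subcategories closed under direct limits and pure subobjects. Finitely accessible additive categories, definable additive categories, AB5 abelian categories and the category of sets are all admissible.

\begin{thmx}[\ref{main}, \ref{additive}]\label{thmA}
Let $\D$ be a definable subcategory of a compactly generated triangulated category, and let $\A$ be admissible. Then composition with $\y$ is an equivalence
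\[
\Cont(\tD,\A)\xrightarrow{\ \sim\ }\Cont(\D,\A)
\]
between the categories of continuous functors. A continuous functor $H\colon\D\to\A$ preserves products if and only if its lift $\widehat H\colon\tD\to\A$ does. In the additive setting, $H$ is continuous if and only if it preserves coproducts and takes pure triangles to pure exact sequences.
\end{thmx}

Theorem A of \cite{BW} is the case where $\D=\T$, the target is finitely accessible, and $H$ preserves products. No enhancement of $\T$ is needed, and the functors in the equivalence need not be additive.

When $\D=\T$, the lift can be built from compact objects, since $\Flat(\Tc)$ is the ind-completion of $\Tc$. This is not possible in general: $\D$ may contain no nonzero compact object, and $\tD$ may be strictly larger than the closure of $\y\D$ under products and direct limits (Proposition~\ref{sharp}). Nor can one reduce to \cite{BW} by extending $H$ to a coherent functor on $\T$ (Remark~\ref{noextension}).

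We build the lift from pure injective objects instead. The closest precedent is the work of Prest~\cite{prestadc} on recovering definable functors between definable categories from their restrictions to pure injectives, and we claim no novelty for Proposition~\ref{sharpcontinuous} in that product preserving case. We also use two classical facts from the model theory of modules~\cite{psl}: suitable ultrapowers are pure injective, and direct limits embed in ultraproducts. Together they provide enough homology colimits in any $\T$. For subcategories, as opposed to functors, Breaz~\cite{breaz} has recently characterised definability by closure conditions without assuming an enhancement.

\subsection*{Definable functors and arbitrary targets}

Taking flat modules as the target extends \cite[Theorem B]{BW} in the same way.

\begin{thmx}[\ref{definable}]\label{thmB}
Let $F\colon\D\to\E$ be an additive functor between definable subcategories of compactly generated triangulated categories. The following are equivalent:
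\begin{enumerate}
\item $\y F\simeq\widehat F\y$ for a functor $\widehat F\colon\tD\to\tE$ preserving direct limits;
\item $F$ preserves filtered homology colimits;
\item $F$ preserves coproducts and pure triangles.
\end{enumerate}
The lift $\widehat F$ is unique, and it is definable if and only if $F$ preserves products.
\end{thmx}

One might hope to allow every category with products and direct limits as a target. We settle this for $\D=\T$.

\begin{thmx}[\ref{dichotomy}, \ref{notsummand}]\label{thmC}
Every continuous, product preserving functor from $\T$ to a category with products and direct limits has a definable lift if and only if every flat $\Tc$-module is a summand of $\y X$ for some $X\in\T$. This holds for spectra, and fails for the derived category of a free algebra on three generators over a field of cardinality $\aleph_2$.
\end{thmx}

\subsection*{Beyond compact generation}

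Replacing compact objects by $\alpha$-compact ones and direct limits by $\alpha$-directed colimits gives versions of the above notions for each regular cardinal $\alpha$. The ultrapower argument is then unavailable, and we use a small object argument for diagrams in its place.

\begin{thmx}[\ref{wellgenerated}]\label{thmD}
Let $\T$ be the homotopy category of an $\alpha$-compactly generated stable $\infty$-category, let $\D\subseteq\T$ be $\alpha$-definable, and let $\A$ be $\alpha$-admissible. Then composition with $\y$ is an equivalence $\Cont_\alpha(\tD,\A)\simeq\Cont_\alpha(\D,\A)$, under which product preserving functors correspond.
\end{thmx}

Every presentable stable $\infty$-category is $\alpha$-compactly generated for some $\alpha$. The enhancement is unnecessary if $\alpha=\aleph_0$ or $\D=\T$. We do not know whether it is needed in the remaining cases.

\section{Preliminaries}

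Subcategories are full and replete. Functors are not assumed to be additive unless we say so, and uniqueness of functors is meant up to natural isomorphism.

\subsection{Purity and continuity}
Until Section~\ref{sec:wg}, $\T$ is a compactly generated triangulated category with compact objects $\Tc$, and $\Mod(\Tc)$ is the category of additive functors $(\Tc)^\op\to\ab$.

\begin{chunk}\label{purity}
We recall some facts from \cite[\S\S1--2]{krsmash}. The functor $\y\colon X\mapsto\Hom_\T(-,X)|_{\Tc}$ is conservative and preserves products and coproducts. A module is flat if and only if it is cohomological, if and only if it is fp-injective. Hence the cokernel of a monomorphism of flat modules is flat. A triangle $X\to Y\to Z\to\Sigma X$ is \emph{pure} if $0\to\y X\to\y Y\to\y Z\to0$ is exact. The injective modules are the $\y E$ with $E$ pure injective, and for such $E$ the map
\[
\Hom_\T(X,E)\to\Hom(\y X,\y E)
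\]
is bijective for all $X\in\T$.
\end{chunk}

\begin{chunk}\label{definablesub}
For $\D\subseteq\T$, let $\Ann(\D)$ consist of the maps $\varphi$ in $\Tc$ with $\Hom_\T(\varphi,X)=0$ for all $X\in\D$. Put
\[
\tD=\{M\in\Flat(\Tc): M(\varphi)=0\text{ for all }\varphi\in\Ann(\D)\}.
\]
Then $\D$ is \emph{definable} if $\D=\y^{-1}\tD$, see \cite[\S7]{krcoh}. A subcategory of $\Flat(\Tc)$ is definable if it is closed under products, direct limits and pure subobjects. Taking preimages under $\y$ is a bijection between the two kinds of definable subcategory \cite[Lemma 2.12]{BW}, so $\tD$ is the one generated by $\y\D$.

We fix a definable subcategory $\D$. Every flat submodule or flat quotient of a module in $\tD$ lies in $\tD$. We write $\Pinj(\D)$ for the pure injective objects in $\D$ and $\Inj(\tD)$ for the injective modules in $\tD$. By (\ref{purity}), $\y\colon\Pinj(\D)\to\Inj(\tD)$ is an equivalence.
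\end{chunk}

\begin{chunk}\label{continuous}
A cocone $(X_i)\to X$ on a filtered diagram in $\T$ is a \emph{homology colimit} if $\rlim\y X_i\to\y X$ is invertible. A functor on a subcategory $\X\subseteq\T$ is \emph{continuous} if it sends each such cocone lying in $\X$ to a colimit. A functor on a subcategory of $\Mod(\Tc)$ is \emph{continuous} if it preserves each filtered colimit of $\Mod(\Tc)$ whose terms and vertex lie in that subcategory. The two notions agree under $\Pinj(\D)\simeq\Inj(\tD)$. Every filtered category receives a cofinal functor from a directed poset \cite[Theorem 1.5]{AR}, so it suffices to consider direct systems.
\end{chunk}

\begin{defn}\label{admissible}
An \emph{admissible} category is a subcategory $\A$ of a category $\B$ such that:
\begin{enumerate}
\item $\B$ has finite limits and direct limits, and these commute;
\item $\A$ is closed under direct limits in $\B$;
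\item if $a\to b$ is a direct limit of split monomorphisms in $\B$ and $b\in\A$, then $a\in\A$.
\end{enumerate}
It is \emph{additively admissible} if moreover $\B$ is abelian and $\A$ is closed under finite sums. In that case a short exact sequence in $\B$ is called \emph{pure} if it is a summand of a direct limit of split ones.
\end{defn}

In a module category this is the usual notion of purity. Thus AB5 categories and definable subcategories of module categories are additively admissible. So is every finitely accessible additive category, being the category of flat modules over its finitely presented objects \cite[1.4]{CB}.

\subsection{Ultrapowers}
For an ultrafilter $\uU$ on a set $J$, the ultrapower of a module $M$ is $M^\uU=\rlim_{S\in\uU}M^S$, where the transition maps are projections. The following lemma is standard.

\begin{lem}\label{ultra}
There is an ultrafilter $\uU$ on a set $J$ such that $M^\uU$ is injective for every $M\in\Flat(\Tc)$.
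\end{lem}

\begin{proof}
Let $\kappa$ be an infinite cardinal bounding the number of maps in a skeleton of $\Tc$. By theorems of Keisler and Kunen \cite[Theorems 6.1.4 and 6.1.8]{CK}, there is an ultrafilter $\uU$ such that the $\uU$-ultrapower of any structure in a language of size at most $\kappa$ is $\kappa^+$-saturated.

We apply Baer's criterion. Let $C\in\Tc$, let $N\subseteq\y C$, and let $g\colon N\to M^\uU$ be a map. An extension of $g$ to $\y C$ is an element $x\in M^\uU(C)$ with $M^\uU(f)(x)=g(f)$ for every element $f$ of $N$. There are at most $\kappa$ such equations. Any finitely many have a common solution, since $M^\uU$ is flat and so fp-injective. By saturation they all do.
\end{proof}

\begin{chunk}\label{ultraT}
We fix $J$ and $\uU$ as in the lemma. Each $M\in\tD$ embeds diagonally in $M^\uU\in\Inj(\tD)$. For $X\in\D$, let $X^\uU\in\Pinj(\D)$ be the object with $\y(X^\uU)\simeq(\y X)^\uU$. By (\ref{purity}), the cocone $\y(X^S)\to\y(X^\uU)$ lifts uniquely to $\T$. Hence $X^\uU$ is a homology colimit of $(X^S)_{S\in\uU}$.
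\end{chunk}

\subsection{Kan extensions}

\begin{chunk}\label{kan}
Let $\E$ be a subcategory of a category $\mathcal K$. A fork $X\to X^0\rr X^1$ is \emph{$\E$-exact} if $\Hom(-,E)$ turns it into a coequaliser of sets for each $E\in\E$. Suppose that each $X\in\mathcal K$ has such a fork with $X^0,X^1\in\E$. Given $K\colon\E\to\B$, where $\B$ has equalisers, let $K^\sharp X$ be the equaliser of $KX^0\rr KX^1$. The Yoneda lemma gives
\[
\Hom_\B(b,K^\sharp X)\simeq\mathrm{Nat}\bigl(\Hom(X,-)|_\E,\ \Hom_\B(b,K-)\bigr),
\]
so $K^\sharp\colon\mathcal K\to\B$ is the right Kan extension of $K$. The formula shows that:
\begin{enumerate}
\item $K^\sharp$ is functorial in $K$, and $K^\sharp|_\E\simeq K$;
\item $K^\sharp$ sends every $\E$-exact fork to an equaliser;
\item for $G\colon\mathcal K\to\B$ there is a map $G\to(G|_\E)^\sharp$, natural in $G$ and invertible on $\E$.
\end{enumerate}
\end{chunk}

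\begin{chunk}\label{forks}
Call a fork of modules $M\to M^0\rr M^1$ \emph{exact} if both $M\to M^0$ and the map from the pushout $M^0\oplus_MM^0\to M^1$ are monomorphisms. Products and direct limits of exact forks are exact, because these operations are exact on modules. Exact forks in $\tD$ are $\Inj(\tD)$-exact.

If $M\subseteq M^0$ lie in $\tD$, then so does $M^0\oplus_MM^0$, as a flat quotient of $M^0\oplus M^0$. By (\ref{ultraT}), each $M\in\tD$ therefore begins an exact fork with $M^0,M^1\in\Inj(\tD)$. So (\ref{kan}) applies to $\Inj(\tD)\subseteq\tD$.
\end{chunk}

\section{The universal property of continuous functors}

We prove the universal property for a class of sources somewhat wider than that in the introduction.

\begin{defn}
A subcategory $\X\subseteq\D$ is \emph{large} in $\D$ if it is closed under products and contains $\Pinj(\D)$.
\end{defn}

The main example is $\D$ itself. Proposition~\ref{large} shows that every subcategory of $\T$ closed under products and filtered homology colimits is large in its definable closure.

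\begin{thm}\label{main}
Let $\X$ be large in $\D$ and let $\A$ be admissible. Then $G\mapsto G\circ\y$ is an equivalence
\[
\Cont(\tD,\A)\xrightarrow{\ \sim\ }\Cont(\X,\A).
\]
If $\widehat H$ corresponds to $H$, then $\widehat H$ preserves products if and only if $H$ does. If $\A$ is additively admissible, then $\widehat H$ is additive if and only if $H$ is.
\end{thm}

For additive functors on $\D$, continuity can be expressed in terms of purity.

\begin{thm}\label{additive}
Let $\A\subseteq\B$ be additively admissible and let $H\colon\D\to\A$ be additive. The following are equivalent:
\begin{enumerate}
\item $H$ is continuous;
\item $H\simeq\widehat H\circ\y$ for an additive functor $\widehat H\colon\tD\to\A$ preserving direct limits;
\item $H$ preserves coproducts and sends pure triangles in $\D$ to pure exact sequences;
\item $H$ preserves coproducts, and $HX\to HY\to HZ\to0$ is exact in $\B$ for every pure triangle $X\to Y\to Z\to\Sigma X$ with $X,Y,Z\in\D$.
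\end{enumerate}
\end{thm}

\subsection{The proof of Theorem~\ref{main}}
Let $\A\subseteq\B$ be as in Definition~\ref{admissible}. We first show that the Kan extension of a continuous functor on $\Inj(\tD)$ is continuous. We then show that isomorphisms of continuous functors are detected on pure injective objects.

\begin{chunk}\label{reduced}
Let $I$ be a directed poset, and choose an ultrafilter $\uV$ on $I$ containing each set $I_{\geq i}$. Let $\uW$ be the ultrafilter on $J\times I$ given by
\[
S\in\uW\iff\bigl\{j\in J:\{i\in I:(j,i)\in S\}\in\uV\bigr\}\in\uU .
\]
For a family $(M_i)_{i\in I}$ in $\tD$, put
\[
M_S=\prod_{(j,i)\in S}M_i\quad\text{and}\quad M_\uW=\rlim_{S\in\uW}M_S .
\]
Evaluated at a compact object, $M_\uW$ is the quotient of $M_{J\times I}$ by the tuples which vanish on a member of $\uW$. Therefore $M_\uW\simeq(\rlim_{V\in\uV}\prod_{i\in V}M_i)^\uU$, and $M_\uW\in\Inj(\tD)$ by Lemma~\ref{ultra}.
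\end{chunk}

\begin{chunk}\label{embedding}
Suppose now that $(M_i)_{i\in I}$ is a direct system with direct limit $M$. Let $\Lambda\subseteq\uW$ consist of those $S$ whose image in $I$ has a least element $i(S)$. If $S\in\uW$ and $(j,i)\in S$, then $S\cap(J\times I_{\geq i})\in\Lambda$. So $\Lambda$ is cofinal in $\uW$ under reverse inclusion, and hence directed. The map $\Lambda\to I$, $S\mapsto i(S)$, is order preserving and surjective, so it is also cofinal.

The transition maps of the system define maps $M_{i(S)}\to M_S$, natural in $S\in\Lambda$. These are monomorphisms, since one component is the identity. Their direct limit is a monomorphism $M\to M_\uW$.
\end{chunk}

\begin{lem}\label{reducedcontinuous}
Let $K\colon\Inj(\tD)\to\B$ be continuous. For any family $(M_i)_{i\in I}$ in $\tD$, the map $\rlim_{S\in\uW}K^\sharp M_S\to K^\sharp M_\uW$ is invertible.
\end{lem}

\begin{proof}
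If each $M_i$ is injective, then so are all $M_S$ and $M_\uW$, and the claim follows from the continuity of $K$. In general, choose exact forks $M_i\to M_i^0\rr M_i^1$ with $M_i^0,M_i^1\in\Inj(\tD)$. They induce exact forks $M_S\to M_S^0\rr M_S^1$ and $M_\uW\to M_\uW^0\rr M_\uW^1$, which $K^\sharp$ sends to equalisers. Since equalisers commute with direct limits in $\B$, the claim follows from the injective case.
\end{proof}

\begin{prop}\label{sharpcontinuous}
If $K\colon\Inj(\tD)\to\B$ is continuous, then so is $K^\sharp\colon\tD\to\B$.
\end{prop}

\begin{proof}
Let $M=\rlim_IM_i$ in $\tD$, and keep the notation of (\ref{embedding}). For $S\in\Lambda$ put $N_S=M_S\oplus_{M_{i(S)}}M_S$, and let $N=\rlim_\Lambda N_S$. The exact forks $M_{i(S)}\to M_S\rr N_S$ lie in $\tD$, and their direct limit is an exact fork $M\to M_\uW\rr N$. We obtain a commutative diagram
\[
\begin{tikzcd}
\rlim_IK^\sharp M_i \ar[r] \ar[d,"c_M"'] & \rlim_\Lambda K^\sharp M_S \ar[r,shift left] \ar[r,shift right] \ar[d,"\simeq"] & \rlim_\Lambda K^\sharp N_S \ar[d,"c_N"]\\
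K^\sharp M \ar[r] & K^\sharp M_\uW \ar[r,shift left] \ar[r,shift right] & K^\sharp N
\end{tikzcd}
\]
whose rows are equalisers. The middle map is invertible by Lemma~\ref{reducedcontinuous}, so $c_M$ is a monomorphism.

This conclusion holds for every direct system in $\tD$. Applied to $(N_S)_{S\in\Lambda}$, it shows that $c_N$ is a monomorphism. The two parallel pairs therefore have the same equaliser, and $c_M$ is invertible.
\end{proof}

\begin{lem}\label{conservative}
A map $\theta\colon H\to H'$ of continuous functors $\X\to\B$ is invertible if it is invertible on $\Pinj(\D)$. Likewise, a map of continuous functors $\tD\to\B$ is invertible if it is invertible on $\Inj(\tD)$.
\end{lem}

\begin{proof}
Let $X\in\X$. Each $S\in\uU$ is nonempty, so $S\times S\rr S\to\ast$ is a split coequaliser of sets. Thus $X\to X^S\rr X^{S\times S}$ is a split equaliser in $\X$, and the fork is natural in $S$. Applying $H$ and passing to the direct limit gives, by (\ref{ultraT}), an equaliser
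\[
HX\to H(X^\uU)\rr\rlim_{S\in\uU}H(X^{S\times S}).
\]
The same holds for $H'$. As $\theta$ is invertible on the middle terms, $\theta_X$ is a monomorphism.

This is true for all objects of $\X$, in particular for each $X^{S\times S}$. Direct limits in $\B$ commute with pullbacks, and so preserve monomorphisms. Hence $\theta$ induces a monomorphism on the right hand terms, and it follows that $\theta_X$ is invertible. The proof for $\tD$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H\colon\X\to\A$ be continuous. Its restriction to $\Pinj(\D)$ corresponds to a continuous functor $K$ on $\Inj(\tD)$, and we put $\widehat H=K^\sharp\colon\tD\to\B$. This is continuous by Proposition~\ref{sharpcontinuous}. Consequently, for $M\in\tD$, the map
\begin{equation}\label{diagonal}
\widehat HM\to\widehat H(M^\uU)\simeq K(M^\uU)
\end{equation}
is the direct limit of the split monomorphisms $\widehat HM\to\widehat H(M^S)$. So $\widehat H$ takes values in $\A$.

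For $X\in\X$ and $E\in\Pinj(\D)$, the functor $H$ gives a map
\[
\Hom(\y X,\y E)\simeq\Hom_\T(X,E)\to\Hom_\B(HX,K\y E),
\]
natural in $E$. By (\ref{kan}) this is the same as a map $HX\to\widehat H\y X$. It is natural in $X$ and $H$, and invertible for $X\in\Pinj(\D)$. Lemma~\ref{conservative} now gives $H\simeq\widehat H\y$. Conversely, if $G\colon\tD\to\A$ is continuous, then the natural map $G\to(G|_{\Inj(\tD)})^\sharp\simeq\widehat{G\y}$ is invertible by the same lemma. Hence $H\mapsto\widehat H$ is quasi-inverse to $G\mapsto G\y$.

Suppose that $H$ preserves products, and let $a\in\A$. The functor $\Hom_\A(a,\widehat H-)$ preserves products of injective modules and sends exact forks to equalisers. Every module in $\tD$ begins an exact fork whose other terms are injective, and products of exact forks are exact. So $\Hom_\A(a,\widehat H-)$ preserves all products, and therefore so does $\widehat H$. If $H$ is additive, then (\ref{diagonal}) exhibits $\widehat H$ as a subfunctor of an additive functor, so it is additive. Both converses hold because $\y$ is additive and preserves products.
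\end{proof}

\subsection{Continuity and purity}

\begin{proof}[Proof of Theorem~\ref{additive}]
Theorem~\ref{main} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(4) is clear.

Assume (2). Then $\widehat H$ preserves coproducts, and so does $H$. For (3) it remains to show that every short exact sequence $0\to L\xrightarrow{f}M\to N\to0$ in $\tD$ is a summand of a direct limit of split exact sequences with terms in $\tD$. Let $\delta_S\colon L\to L^S$ be the diagonal, for $S\in\uU$. The maps $(f,\delta_S)\colon L\to M\oplus L^S$ are split monomorphisms in $\tD$, with direct limit $(f,\delta)\colon L\to M\oplus L^\uU$. Since $L^\uU$ is injective, $\delta$ factors through $f$. An automorphism of $M\oplus L^\uU$ therefore carries $(f,\delta)$ to $(f,0)$, which has $f$ as a summand.

Assume (4), and let $X$ be a homology colimit of a direct system $(X_i)$ in $\D$. The map $\pi\colon\bigoplus_iX_i\to X$ becomes an epimorphism under $\y$. So it lies in a pure triangle $Y\to\bigoplus_iX_i\to X\to\Sigma Y$, and $Y\in\D$. Let $d\colon\bigoplus_{i\leq j}X_i\to\bigoplus_iX_i$ be the usual map, given by the inclusions minus the transition maps. As $\pi d=0$, it factors through some $e\colon\bigoplus_{i\leq j}X_i\to Y$. Since $\y X=\coker(\y d)$, the map $\y e$ is an epimorphism, so $e$ is also the second map of a pure triangle in $\D$. Applying (4) to both triangles gives $HX\simeq\coker(Hd)\simeq\rlim HX_i$, which proves (1).
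\end{proof}

Krause's description of coherent functors now extends to definable subcategories.

\begin{cor}
An additive functor $H\colon\D\to\ab$ preserves products and coproducts and sends pure triangles to short exact sequences if and only if $H\simeq\coker\,\Hom_\T(f,-)|_\D$ for a map $f$ in $\Tc$.
\end{cor}

\begin{proof}
The functors $\coker\,\Hom_\T(f,-)$ are precisely the continuous, product preserving functors $\T\to\ab$ \cite[Theorem A and Proposition 5.1]{krcoh}. Their restrictions have the stated properties by Theorem~\ref{additive}. Conversely, those properties give a definable lift $\widehat H\colon\tD\to\ab$. By \cite[12.10]{dac} it is given by a pp-pair, so it extends to a definable functor $G\colon\Mod(\Tc)\to\ab$. Then $H$ is the restriction of $G\y$.
\end{proof}

\begin{rem}\label{noextension}
For other targets, such a functor need not extend to a coherent functor on $\T$. Let $\T=\mathsf D(\mathbb Z)$, let $\D$ consist of the rational vector spaces in degree zero, and consider $\mathrm H_0\colon\D\to\Mod(\mathbb Q)$. By Krause's theorem, the values of a coherent functor $\T\to\Mod(\mathbb Q)$ on compact objects are finitely generated abelian groups. They are therefore zero, and so is the functor.
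\end{rem}

\begin{prop}\label{large}
Let $\X\subseteq\T$ be closed under products and filtered homology colimits, and let $\D$ be the smallest definable subcategory containing it. Then $\X$ is large in $\D$.
\end{prop}

\begin{proof}
Let $\mathcal S$ consist of the flat modules which embed in $\y E$ for some pure injective $E\in\X$. It is closed under products and pure subobjects, and it contains $\y\X$ by (\ref{ultraT}). Let $(M_i)$ be a direct system in $\mathcal S$, and choose such embeddings $M_i\subseteq N_i=\y E_i$. By (\ref{embedding}) we have $\rlim M_i\subseteq M_\uW\subseteq N_\uW$. The module $N_\uW$ is injective, so by (\ref{purity}) it is $\y E$ for a pure injective homology colimit $E$ of products of the $E_i$. Hence $\rlim M_i\in\mathcal S$.

Thus $\mathcal S$ is definable, and so $\D\subseteq\y^{-1}\mathcal S$. Each object of $\Pinj(\D)$ is therefore the image of an idempotent $e$ on some $E\in\X$. It is then a homology colimit of $E\xrightarrow{e}E\xrightarrow{e}\cdots$, and lies in $\X$.
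\end{proof}

\section{Definable functors}

Let $\U$ be a second compactly generated triangulated category and $\E\subseteq\U$ a definable subcategory. An additive functor $F\colon\D\to\E$ \emph{preserves pure triangles} if $FX\to FY\to FZ$ can be completed to a pure triangle whenever $X\to Y\to Z$ can. We do not ask for compatibility with suspension, under which $\D$ need not be closed.

\begin{thm}\label{definable}
For an additive functor $F\colon\D\to\E$, the following are equivalent:
\begin{enumerate}
\item $\y F\simeq\widehat F\y$ for a functor $\widehat F\colon\tD\to\tE$ preserving direct limits;
\item $F$ preserves filtered homology colimits;
\item $F$ preserves coproducts and pure triangles.
\end{enumerate}
In this case $\widehat F$ is unique and additive, and it preserves products if and only if $F$ does.
\end{thm}

\begin{proof}
The category $\tE$ is additively admissible, so Theorems~\ref{main} and~\ref{additive} apply to $\y F$. Condition (2) says that $\y F$ is continuous. Since $\y$ is conservative and preserves products and coproducts, $F$ preserves either of these exactly when $\y F$ does.

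It remains to check that maps $X\xrightarrow{a}Y\xrightarrow{b}Z$ in $\U$ extend to a pure triangle if $ba=0$ and $0\to\y X\to\y Y\to\y Z\to0$ is exact. The triangle on $a$ is pure, and $b$ factors through a map $\mathrm{cone}(a)\to Z$. This map is invertible because its image under $\y$ is.
\end{proof}

\section{Arbitrary targets}

We now examine what happens when the target is not admissible, starting with $\D=\T$.

\begin{thm}\label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item every flat $\Tc$-module is a summand of $\y X$ for some $X\in\T$;
\item for every category $\A$ with products and direct limits, each continuous, product preserving functor $H\colon\T\to\A$ is of the form $\widehat H\y$ with $\widehat H\colon\Flat(\Tc)\to\A$ preserving products and direct limits;
\item the same holds for every complete and cocomplete additive category $\A$.
\end{enumerate}
\end{thm}

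\begin{proof}
The category $\Flat(\Tc)$ is the ind-completion of $\Tc$, and each $X\in\T$ is the homology colimit of the filtered diagram $\Tc/X\to\T$. So a continuous functor $H$ has a unique continuous lift $\widehat H$, namely the extension of $H|_{\Tc}$. The only question is whether $\widehat H$ preserves products.

Assume (1). If $H$ preserves products, then $\widehat H$ preserves products of modules $\y X_i$, and hence products of retracts of these. This gives (2), which clearly implies (3).

Suppose that a flat module $N$ is not a summand of any $\y X$. For $M\in\Mod(\Tc)$, let $W(M)$ be the quotient of $\Hom(N,M)$ by the maps factoring through some $\y X$, and put $G(M)=W(M)^{\mathbb N}/W(M)^{(\mathbb N)}$. Then $G$ is an additive functor and $G\y=0$. The coordinate inclusions $\iota_n\colon N\to N^{\mathbb N}$ are split, so they are nonzero in $W(N^{\mathbb N})$. Each projection $N^{\mathbb N}\to N$ kills all but one of them. Hence the class of $(\iota_n)_n$ is a nonzero element of the kernel of $G(N^{\mathbb N})\to G(N)^{\mathbb N}$.

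Let $\A$ be the comma category whose objects are pairs $(M,V\to GM)$ with $M\in\Mod(\Tc)$ and $V\in\ab$. It is additive, and its colimits are computed componentwise. The limit of a diagram $(M_i,V_i\to GM_i)$ is the pair formed by $\varprojlim M_i$ and the projection
\[
\varprojlim V_i\times_{\varprojlim GM_i}G(\varprojlim M_i)\to G(\varprojlim M_i).
\]
The functor $Z\colon M\mapsto(M,0\to GM)$ thus preserves colimits. It preserves the product of a family $(M_i)$ exactly when $G(\prod M_i)\to\prod GM_i$ is injective. So $H=Z\y$ is continuous and preserves products, while its continuous lift $Z|_{\Flat(\Tc)}$ does not preserve the product $N^{\mathbb N}$. Therefore (3) fails.
\end{proof}

Condition (1) holds for spectra by Adams's theorem~\cite{adams}. To see that it can fail, we follow the method by which Christensen, Keller and Neeman~\cite{CKN} found flat modules outside the image of $\y$. We arrange for the quotient in their extension to have a field as its endomorphism ring.

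\begin{chunk}\label{example}
Let $k$ be a field of cardinality $\aleph_2$. Put $R=k\langle x_1,x_2,x_3\rangle$, $\bar R=k[x_1,x_2,x_3]$ and $Q=k(x_1,x_2,x_3)$, and let $\T=\mathsf D(R)$. As $R$ is hereditary, finitely presented modules are compact, and each complex is the sum of its shifted homology modules. Moreover, $\y\colon\Mod(R)\to\Mod(\Tc)$ preserves direct limits and takes pure projective resolutions to projective resolutions \cite[\S1]{CKN}. Writing modules as direct limits of finitely presented ones, we find that
\[
\mathrm{End}(\y Q)\simeq\mathrm{End}_R(Q)=Q\quad\text{and}\quad\Hom(\y\Sigma L,\y Q)=0\ \text{ for all }L\in\Mod(R).
\]

By Osofsky~\cite{osofsky}, $Q$ has projective dimension $3$ over $\bar R$. Choose an $\bar R$-module $V$ with $\Ext^3_{\bar R}(Q,V)\neq0$. Restriction along $R\to\bar R$ is fully faithful and preserves pure injective resolutions, and $Q$ is flat over $\bar R$. Hence
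\[
\PExt^3_R(Q,V)\simeq\PExt^3_{\bar R}(Q,V)\simeq\Ext^3_{\bar R}(Q,V)\neq0 .
\]
Over $R$, take a pure projective resolution $P_\bullet\to Q$ and an injective resolution $0\to V\to E^0\to E^1\to0$. In the exact sequence of complexes
\[
0\to\Hom_R(P_\bullet,V)\to\Hom_R(P_\bullet,E^0)\to\Hom_R(P_\bullet,E^1)\to\Ext^1_R(P_\bullet,V)\to0,
\]
the two middle terms have cohomology only in degree zero. Therefore
\[
\Ext^1(\y Q,\y\Sigma V)\simeq\mathrm H^1\Ext^1_R(P_\bullet,V)\simeq\mathrm H^3\Hom_R(P_\bullet,V)\neq0 .
\]
We fix a nonsplit exact sequence $0\to\y\Sigma V\to N\xrightarrow{p}\y Q\to0$. The module $N$ is flat. Since $\mathrm{End}(\y Q)$ is a field and $p$ does not split, $pg=0$ for every $g\colon\y Q\to N$.
\end{chunk}

\begin{prop}\label{notsummand}
The module $N$ of (\ref{example}) is not a summand of any $\y X$.
\end{prop}

\begin{proof}
Suppose that $N\xrightarrow{s}\y X\xrightarrow{r}N$ is the identity. Evaluating at $R$ gives $R$-linear maps $p_R\colon N(R)\xrightarrow{\sim}Q$ and $s_R\colon N(R)\to\mathrm H_0X$. Let $t\colon Q\to X$ be $s_Rp_R^{-1}$ followed by a map $\mathrm H_0X\to X$ inducing the identity on $\mathrm H_0$. Then $p\circ r\circ\y t$ is the identity at $R$, contradicting the last sentence of (\ref{example}).
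\end{proof}

For proper definable subcategories, the same module shows that neither (1) nor (3) can be left out of Definition~\ref{admissible}.

\begin{prop}\label{sharp}
In the setting of (\ref{example}), let $\D$ consist of the complexes $X$ such that $\mathrm H_0X$ is a $Q$-vector space and $\mathrm H_nX=0$ for $n\neq0,1$. Then $\D$ is definable, and the following hold.
\begin{enumerate}
\item There is a proper subcategory $\A\subset\tD$ which contains $\y\D$ and is closed under products and direct limits. The continuous, product preserving functor $\y\colon\D\to\A$ has no continuous lift.
\item Composition with $\y$ is not an equivalence $\Cont(\tD,\ab^\op)\to\Cont(\D,\ab^\op)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $Q$-vector spaces form a definable subcategory of $\Mod(R)$. Imposing the stated conditions on the groups $M(\Sigma^nR)$ thus defines a definable subcategory of $\Flat(\Tc)$. It contains $N$, and its preimage under $\y$ is $\D$. By (\ref{definablesub}), $\D$ is definable and $N\in\tD$. Each $X\in\D$ has the form $Q^{(I)}\oplus\Sigma L$, so by (\ref{example}) every map $\y X\to N$ lands in $\y\Sigma V$.

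For (1), let $\A$ consist of the modules in $\tD$ which are quotients of $\y X$ for some $X\in\D$. This is closed under products and direct limits, and $N\notin\A$. By the uniqueness in Theorem~\ref{main}, a continuous lift $\tD\to\A\subseteq\tD$ of $\y$ would be isomorphic to the identity, which is impossible.

For (2), regard $\Hom(-,\y\Sigma V)$ and $\Hom(-,N)$ as continuous functors $\tD\to\ab^\op$. The natural map between them is invertible on $\y\D$, but not at $N$.
\end{proof}

\section{Well generated categories}\label{sec:wg}

Let $\alpha$ be a regular cardinal, and let $\CC$ be a stable $\infty$-category which is $\alpha$-compactly generated, that is, presentable and $\alpha$-accessible. Put $\T=h\CC$, and let $\T^\alpha$ be the subcategory of $\alpha$-compact objects of $\CC$. It is triangulated and closed under $\alpha$-small coproducts. Each object of $\CC$ is a colimit of $\alpha$-compact objects over an $\alpha$-directed poset \cite[Proposition 5.3.1.18]{HTT}.

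\begin{chunk}\label{alphasetup}
Let $\Mod_\alpha$ be the category of additive functors $(\T^\alpha)^\op\to\ab$ which send $\alpha$-small coproducts to products, as in \cite[Chapter 6]{neeman}. It is abelian and locally $\alpha$-presentable, and its kernels, cokernels, products and $\alpha$-directed colimits are pointwise. The functor $\y\colon X\mapsto\Hom_\T(-,X)|_{\T^\alpha}$ preserves products and sends $\alpha$-directed colimits in $\CC$ to colimits.

Let $\Flat_\alpha\subseteq\Mod_\alpha$ consist of the cohomological functors. For $M\in\Flat_\alpha$, coproducts and cones in $\T^\alpha$ show that the category of elements of $M$ is $\alpha$-filtered. So $\Flat_\alpha$ is the free completion of $\T^\alpha$ under $\alpha$-filtered colimits.

Define $\Ann(\D)$, $\tD\subseteq\Flat_\alpha$ and \emph{$\alpha$-definable} subcategories as in (\ref{definablesub}), using $\T^\alpha$ in place of $\Tc$. Define \emph{$\alpha$-continuous} functors and \emph{$\alpha$-admissible} categories $\A\subseteq\B$ as in (\ref{continuous}) and Definition~\ref{admissible}, using $\alpha$-directed colimits. Exact forks are defined as in (\ref{forks}).
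\end{chunk}

\begin{thm}\label{wellgenerated}
Let $\D\subseteq\T$ be $\alpha$-definable and let $\A$ be $\alpha$-admissible. Then $G\mapsto G\circ\y$ is an equivalence $\Cont_\alpha(\tD,\A)\to\Cont_\alpha(\D,\A)$, and $G$ preserves products if and only if $G\circ\y$ does.
\end{thm}

\subsection{Preenvelopes of diagrams}

\begin{chunk}\label{pairs}
We treat the two pairs $(\K,\E)=(\CC,\D)$ and $(\K,\E)=(\Mod_\alpha,\tD)$ together. In each case there is a set $\Omega$ of maps between $\alpha$-compact objects of $\K$ such that $E\in\E$ if and only if $\Hom_{h\K}(w,E)$ is surjective for all $w\in\Omega$.

For $\D$, take the maps $B\to\mathrm{cone}(\varphi)$ with $\varphi\colon A\to B$ in $\Ann(\D)$. For $\tD$, take the maps $\y B\to\coker(\y\varphi)$ for these $\varphi$, together with the maps $\coker(\y f)\to\y\,\mathrm{cone}(f)$ for all $f$ in $\T^\alpha$. In particular, $\E$ is closed under $\alpha$-directed colimits in $\K$.

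A \emph{preenvelope} is a map $X\to X^0$ with $X^0\in\E$ through which every map from $X$ to an object of $\E$ factors in $h\K$.
\end{chunk}

\begin{lem}\label{diagram}
Let $I$ be an $\alpha$-directed poset and let $X\colon I\to\K$ be a diagram. There is a map of diagrams $X\to X^0$ such that each $X_i\to X_i^0$ is a preenvelope, and so is $\rlim X\to\rlim X^0$.
\end{lem}

\begin{proof}
Let $i_!$ be left adjoint to evaluation at $i\in I$. Then $(i_!B)_j$ is $B$ if $i\leq j$ and zero otherwise, and $\rlim i_!B\simeq B$. Define diagrams $X(\beta)$ for $\beta\leq\alpha$, starting with $X(0)=X$ and taking colimits at limit ordinals. Obtain $X(\beta+1)$ from $X(\beta)$ by pushing out a coproduct of maps $i_!w$. There is one summand for each $i\in I$, each $w\colon B\to C$ in $\Omega$, and each map $B\to X(\beta)_i$ in $h\K$. Put $X^0=X(\alpha)$.

Any map $B\to X^0_i$ factors through some $X(\beta)_i$ with $\beta<\alpha$, and so extends along $w$. Thus each $X^0_i$ lies in $\E$, and hence so does $\rlim X^0$.

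The maps $X_i\to X_i^0$ and $\rlim X\to\rlim X^0$ are transfinite composites of pushouts of coproducts of members of $\Omega$. For $E\in\E$, the functor $\mathrm{Map}(-,E)$ sends members of $\Omega$ to maps which are surjective on $\pi_0$. Such maps of spaces are closed under products, pullbacks and limits of continuous well ordered towers, as one sees by modelling them with Kan fibrations that are surjective on vertices. So the maps in question are preenvelopes.
\end{proof}

\begin{prop}\label{alphasharp}
Let $K\colon\E\to\B$ be $\alpha$-continuous. Then the Kan extension $K^\sharp\colon h\K\to\B$ of (\ref{kan}) exists, and it sends $\alpha$-directed colimits in $\K$ to colimits.
\end{prop}

\begin{proof}
Given $X\colon I\to\K$, apply Lemma~\ref{diagram} twice to obtain $X\to X^0$ and $X^0\sqcup_XX^0\to X^1$. A pushout in $\K$ is a weak pushout in $h\K$. Hence the forks
\[
X_i\to X_i^0\rr X_i^1\quad\text{and}\quad\rlim X\to\rlim X^0\rr\rlim X^1
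\]
are $\E$-exact, with their last two terms in $\E$. Taking $I$ to be a point shows that $K^\sharp$ exists. In general, $K^\sharp(\rlim X)$ is the equaliser of $\rlim KX_i^0\rr\rlim KX_i^1$, because $K$ is $\alpha$-continuous. This equaliser is $\rlim K^\sharp X_i$.
\end{proof}

The next lemma takes the place of pure injective objects.

\begin{lem}\label{alphaembedding}
Every $M\in\tD$ embeds in $\y X$ for some $X\in\D$.
\end{lem}

\begin{proof}
A coproduct $P=\bigoplus C_j$ of $\alpha$-compact objects is the $\alpha$-directed colimit of its $\alpha$-small subcoproducts. So $\Hom(\y P,L)\simeq\prod L(C_j)$ for all $L\in\Mod_\alpha$. It follows that $M\simeq\coker(\y d)$ for a map $d$ between two such coproducts. Hence $M\subseteq\y Y$, where $Y=\mathrm{cone}(d)$.

Write $Y=\rlim Y_i$ as an $\alpha$-directed colimit of $\alpha$-compact objects, and let $Y\to X=\rlim Y_i^0$ be given by Lemma~\ref{diagram}. We claim that $M\to\y X$ is a monomorphism. Let $x\colon C\to Y$ be an element of $M(C)$ which vanishes in $X$. For sufficiently large $i$, it factors through a map $\varphi\colon C\to Y_i$ whose composite with $Y_i\to Y_i^0$ is zero. As the latter is a preenvelope, $\varphi\in\Ann(\D)$.

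Complete $\varphi$ to a triangle $A\xrightarrow{\psi}C\xrightarrow{\varphi}Y_i\to\Sigma A$. Then $M(\psi)(x)=x\psi=0$. Since $M$ is cohomological, $x$ lies in the image of $M(\varphi)$, which is zero.
\end{proof}

\subsection{The proof of Theorem~\ref{wellgenerated}}

\begin{lem}\label{alphadetect}
Let $G,G'\colon\Flat_\alpha\to\B$ be $\alpha$-continuous.
\begin{enumerate}
\item A map $G\to G'$ which is invertible on $\y\D$ is invertible on $\tD$.
\item If $G$ sends $\y\D$ into $\A$, then it sends $\tD$ into $\A$. If moreover $G\y\colon\D\to\A$ preserves products, then so does $G\colon\tD\to\A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\to M^0$ be a monomorphism in $\Flat_\alpha$. Its cokernel $L$ is an $\alpha$-directed colimit of projective modules $\y C_i$, so $M\to M^0$ is the colimit of the split monomorphisms $M\to M^0\times_L\y C_i$. Thus $GM\to GM^0$ is an $\alpha$-directed colimit of split monomorphisms, and in particular $G$ preserves monomorphisms. A split monomorphism forms a split equaliser with its cokernel pair. Passing to the colimit shows that $GM\to GM^0\rr G(M^0\oplus_MM^0)$ is an equaliser. So $G$ sends exact forks to equalisers.

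By Lemma~\ref{alphaembedding}, applied twice, each $M\in\tD$ begins an exact fork $M\to\y X^0\rr\y X^1$ with $X^0,X^1\in\D$. This proves (1) and the first claim of (2). Products of exact forks are exact, so the second claim follows as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wellgenerated}]
For a functor $h\colon\T\to\B$, let $h'\colon\Flat_\alpha\to\B$ be the $\alpha$-continuous extension of $h|_{\T^\alpha}$. There is a natural map
\[
h'\y X=\rlim_{C\in\T^\alpha/X}hC\to hX,
\]
which is invertible for $X\in\T^\alpha$. It is therefore invertible for all $X$ if $h$ sends $\alpha$-directed colimits in $\CC$ to colimits. Also $(G\y)'\simeq G$ for every $\alpha$-continuous $G$ on $\Flat_\alpha$.

Let $H\colon\D\to\A$ be $\alpha$-continuous, and put $\widehat H=(H^\sharp)'|_{\tD}$. By Proposition~\ref{alphasharp} we have $(H^\sharp)'\y\simeq H^\sharp$, so $\widehat H\y\simeq H$, naturally in $H$. By Lemma~\ref{alphadetect}(2), $\widehat H$ takes values in $\A$, and it preserves products if $H$ does. The converse is clear.

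Now let $G\colon\tD\to\A$ be $\alpha$-continuous. By Proposition~\ref{alphasharp} for $\Mod_\alpha$, the functor $G^\sharp|_{\Flat_\alpha}$ is an $\alpha$-continuous extension of $G$. By (\ref{kan}) there is a natural map $G^\sharp\y\to(G\y)^\sharp$ of functors on $\T$, invertible on $\D$. Applying $(-)'$ gives a map $G^\sharp|_{\Flat_\alpha}\to((G\y)^\sharp)'$ which is invertible on $\y\D$. By Lemma~\ref{alphadetect}(1), it restricts to a natural isomorphism $G\simeq\widehat{G\y}$. So $H\mapsto\widehat H$ is a quasi-inverse.
\end{proof}

\begin{rem}
When $\D=\T$, the theorem holds for any $\alpha$-compactly generated triangulated category in the sense of \cite{neeman}, with or without an enhancement. Each $X$ is the homology colimit of the $\alpha$-filtered diagram $\T^\alpha/X\to\T$, so $H\mapsto H'$ is a quasi-inverse. Since $\y\colon\T\to\Mod_\alpha$ preserves coproducts \cite[Chapter 6]{neeman}, each module is of the form $\coker(\y d)$ and so embeds in $\y\,\mathrm{cone}(d)$. The proof of Lemma~\ref{alphadetect} then gives the statement about products.
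\end{rem}

\end{document}
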